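\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks, linkcolor=black, citecolor=black]{hyperref}

\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\upshape}

\newcommand{\paths}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Abstract transshipments over time:\\ Dynamic packing with supplies and demands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A \emph{transshipment over time} sends prescribed supplies to prescribed demands through a network with capacities and transit times. Hoppe and Tardos~\cite{hoppe00} solved this problem in polynomial time by means of residual graphs. We extend their theorem to Hoffman's \emph{abstract networks}~\cite{hoffman74}, which have no arcs and in which only a switching property of the paths is available.

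We show that the classical cut condition characterizes feasibility, and that every feasible instance has an integral solution in which no flow waits. Given a membership oracle, feasibility and the minimum time horizon can be determined in polynomial time, and so can the route and starting time of any requested unit of flow. This form of output is necessary: even in acyclic digraphs, every solution may have to use exponentially many paths. We also show that there are doubly exponentially many abstract networks, so that they cannot be replaced by digraphs of polynomial size.
\end{abstract}

\section{Introduction}

Adding time to a packing problem makes its natural formulation exponentially large, because every element has a capacity constraint at every time step. For network flows, two theorems overcome this obstacle. Ford and Fulkerson~\cite{ford62} obtained a maximum flow over time by repeating one static flow. Hoppe and Tardos~\cite{hoppe00} solved the \emph{transshipment over time problem}, in which several sources and sinks have prescribed supplies and demands. The second theorem lies much deeper. The problem is not solved by adding a super-source and a super-sink, and repeating a static flow no longer suffices. Since minimum cost and multicommodity flows over time are NP-hard~\cite{klinz04,hall07}, transshipments are regarded as about the hardest tractable problem in the area~\cite{skutella23}. Faster algorithms have been found since~\cite{schloeter17,schloeter22,anapolska25}, all of them for digraphs.

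Kappmeier, Matuschke, and Peis~\cite{kmp14} asked which other packing problems remain solvable over time. They extended the theorem of Ford and Fulkerson to the abstract networks of Hoffman~\cite{hoffman74}, whose static theory was made algorithmic by McCormick~\cite{mccormick96} and Martens and McCormick~\cite{martens08}. Later work in this model treats lexicographic and earliest arrival flows~\cite{kappmeier15}, intermediate storage~\cite{pyakurel23}, and shortest paths~\cite{matuschke22}. To our knowledge, no counterpart of the theorem of Hoppe and Tardos has been obtained. Their proof does not carry over. It sends flow along backward arcs, where it cancels other flow, and in an abstract network neither arcs nor cancellation make sense. It is not even safe to assemble a route from pieces of several paths: after two switches, the pieces need not contain any path~\cite[Section~1]{kmp14}.

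\subsubsection{Our contribution}
We prove that the switching property alone suffices for transshipments over time. Feasibility is characterized by the cut condition known from digraphs, integral solutions without waiting exist, and the problem can be solved in polynomial time with a membership oracle. Our algorithm returns the route of any requested unit of flow. We show that an explicit list of routes can be exponentially long even in digraphs.

The proof lowers the release dates of the sources and the deadlines of the sinks from the time horizon to zero in unit steps. Meanwhile, a minimum cut over time sweeps through the time expansion, and the flow is handed on from each cut to the next. The number of steps can be exponential. However, we obtain them as the leaves of a bisection tree of polynomial depth, and a single unit of flow is affected by only polynomially many of them.

Several ingredients come from earlier work. Creating tight sets by splitting terminals is the idea of Hoppe and Tardos~\cite{hoppe00}, and combining flows along nested cuts goes back to Minieka~\cite{minieka73}. The construction of a cut over time from a static dual solution and the use of waiting as a proof device are from~\cite{kmp14}, and the uncrossing of abstract cuts follows Hoffman~\cite{hoffman78}. The properties we establish for the value function are those of an L-convex function in the sense of Murota~\cite{murota03}.

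\subsubsection{Structure of this paper}
The rest of this section recalls abstract flows. Section~\ref{sec:model} states the main theorems and gives the two lower bounds. In Section~\ref{sec:construction} we construct the sweep. Section~\ref{sec:structure} develops the structure of abstract cuts over time, which is used in Section~\ref{sec:proof} to turn the sweep into a transshipment. Section~\ref{sec:algorithm} shows how to compute individual routes.

\subsection*{Introduction to abstract flows}

Let $E$ be a set of $m$ \emph{elements} and $\paths \subseteq 2^E$ a family of \emph{paths}, each with its own linear order. For $e \in P$, we write $[P,e]$ for the part of $P$ up to $e$ and $[e,P]$ for the part from $e$ on. The same parts without $e$ are $(P,e)$ and $(e,P)$. The pair $(E,\paths)$ is an \emph{abstract network} if for all $P,Q \in \paths$ and $e \in P \cap Q$ there is a path
\[
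P \times_e Q \subseteq [P,e] \cup [e,Q].
\]
We are given a set $S$ of $k$ \emph{terminals}, partitioned into \emph{sources} $S^+$ and \emph{sinks} $S^-$. Every path $P$ begins with a source $s(P)$, ends with a sink $t(P)$, and contains no other terminal. Digraphs are a special case: take nodes and arcs as elements and attach each terminal as a pendant node.

For a vector $w$ and a set $F$ we write $w(F) := \sum_{e \in F} w(e)$, and $\chi_F$ is the incidence vector of $F$. Given capacities $c \in \Z_+^E$, a \emph{static flow} is a vector $x \in \R_+^\paths$ whose \emph{load} $x(e) := \sum_{P \ni e} x(P)$ is at most $c(e)$ for all $e \in E$.

A path is \emph{minimal} if it contains no other path. Every path contains a minimal path, and this has the same terminals. Hence the minimal paths form an abstract network again. The network is accessed through a \emph{membership oracle}, which for $F \subseteq E$ returns a path contained in $F$ together with its order, or reports that there is none. By deleting elements of $F$ in a fixed order, we obtain from it an oracle for the minimal paths whose answer depends only on $F$. We use the following algorithmic results.
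\begin{itemize}
\item Given a membership oracle and nonnegative lengths on the elements, a shortest path in an abstract network can be found in polynomial time~\cite{matuschke22}. Deleting all other terminals, we can thus find a shortest minimal path from a given source to a given sink.
\item A linear program whose constraints can be separated in polynomial time can be solved in polynomial time, together with a basic optimal solution of its dual. An integer-valued submodular set function given by an oracle can be minimized in polynomial time~\cite{gls}.
\end{itemize}

\section{Transshipments over time in abstract networks}\label{sec:model}

We use the time expansion of~\cite{kmp14}, with \emph{transit times} $\tau \in \Z_+^E$ and an integer \emph{time horizon} $T \geq 1$. A \emph{schedule} is a path $P$ with an entry time $\theta(e) \in \Z$ for each $e \in P$, such that
\begin{equation}\label{eq:schedule}
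\theta(f) \geq \theta(e) + \tau(e) \qquad \text{whenever $f$ is the successor of $e$ on $P$.}
\end{equation}
We identify it with the set of its \emph{temporal elements} $(e,\theta(e)) \in E \times \Z$. It \emph{starts} at time $\theta(s(P))$ and \emph{finishes} at time $\theta(t(P)) + \tau(t(P))$. A schedule with equality throughout~\eqref{eq:schedule} does not wait and is called a \emph{temporal path}.

Let $b \in \Z^S$ be nonnegative on $S^+$ and nonpositive on $S^-$, with $b(S) = 0$. An \emph{abstract transshipment over time} assigns nonnegative values to the temporal paths that start at time $0$ or later and finish before $T$. Each temporal element $(e,\theta)$ may carry at most $c(e)$ units, each source $s$ must send $b(s)$ units, and each sink $t$ must receive $-b(t)$ units. If arbitrary schedules may be used, we speak of a transshipment \emph{with waiting}. Individual release dates and deadlines can be modeled by the transit times of the terminals.

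For $X \subseteq S$, let $o(X)$ be the maximum of $\sum_P (T - \tau(P))\,x(P)$ over all static flows on paths from $S^+ \cap X$ to $S^- \setminus X$. By~\cite{kmp14}, this is the largest amount that these sources can send to these sinks within the time horizon. For digraphs, condition~(a) below is due to Klinz, see~\cite{hoppe00}.

\begin{theorem}[Abstract transshipments over time]\label{thm:main}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] $b(X) \leq o(X)$ for all $X \subseteq S$.
\item[(b)] There is an abstract transshipment over time with waiting.
\item[(c)] There is an integral abstract transshipment over time without waiting.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:algorithm}
Given a membership oracle, the following tasks can be solved deterministically in time polynomial in $m$ and the binary encoding length of $c$, $\tau$, $b$, and $T$.
\begin{enumerate}
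\item[(i)] Decide whether an abstract transshipment over time exists.
\item[(ii)] Find the smallest time horizon for which one exists, if there is any.
\item[(iii)] For a feasible instance, a source $s$, and a number $j \in \{1,\dots,b(s)\}$, return a temporal path $P^{s,j}$, in such a way that sending one unit along each of the paths $P^{s,j}$ is an abstract transshipment over time.
\end{enumerate}
\end{theorem}

A maximum abstract flow over time needs only polynomially many different paths~\cite{kmp14}, and one might hope to replace~(iii) by a short list of paths and starting intervals. This is impossible.

\begin{proposition}\label{prop:routes}
For every $h \geq 1$ there is a feasible instance on an acyclic digraph with $5h+1$ nodes and numbers of $O(h)$ bits in which every transshipment over time uses at least $2^h$ different paths, even if it is fractional and may wait.
\end{proposition}
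\begin{proof}
The elements are the nodes $v_0$ and $v_i, f_i, g_i, s_i, t_i$ for $1 \leq i \leq h$, with arcs
\[
v_{i-1} \to f_i \to v_i, \qquad v_{i-1} \to g_i \to v_i, \qquad s_i \to f_i \to t_i.
\]
Every node with index $i$ has capacity $2^{h-i}$. Let $\tau(g_i) = \tau(s_i) = 2^{i-1}$, let all other transit times be zero, and let $T = 2^h$. The supplies and demands are
\[
b(v_0) = -b(v_h) = 2^h, \qquad b(s_i) = -b(t_i) = 2^{h-i}(T - 2^{i-1}).
\]
To obtain a transshipment, send one unit at time $0$ along each of the $2^h$ paths from $v_0$ to $v_h$, and use $(s_i,f_i,t_i)$ at full capacity for as long as possible.

Now consider any transshipment. The supply of $s_i$ saturates $f_i$ at all times in $[2^{i-1},T)$. By flow conservation, exactly $2^h$ units pass each $v_i$. We show by downward induction that $v_i$ is entered only during $[0,2^i)$, and is thus saturated at these times. This holds for $i = h$, so assume it for some $i \geq 1$. The $2^{h-1}$ units entering $v_i$ before time $2^{i-1}$ must come from $v_{i-1}$ via $f_i$, and they use up the remaining capacity of $f_i$. The other $2^{h-1}$ units passing $v_{i-1}$ therefore use $g_i$. They enter $v_i$ before time $2^i$, hence $v_{i-1}$ before time $2^{i-1}$. This completes the induction.

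It follows that all flow reaching $v_h$ starts in $v_0$ at time $0$ and that half of it uses each $g_i$. Its average transit time $(2^h-1)/2$ equals its average finishing time, so it does not wait. Since some of it finishes at each of the times $0,\dots,2^h-1$, it uses paths of $2^h$ different transit times.\qed
\end{proof}

One might also hope to derive our theorems by translating an abstract network into a moderately larger digraph. The next result rules out any representation of polynomial size that is valid for all capacities.

\begin{proposition}\label{prop:count}
There are $2^{2^h}$ abstract networks on a common ground set of $4h+2$ elements, no two of which have the same maximum static flow value for all capacities $c \in \{0,1\}^E$.
\end{proposition}
\begin{proof}
The elements are $s$, $t$, and $u_i^0, u_i^1, w_i^0, w_i^1$ for $1 \leq i \leq h$. For $1 \leq j \leq h$ and $z,z' \in \{0,1\}^j$ let
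\[
P(z,z') := (s, u_1^{z_1}, \dots, u_j^{z_j}, w_j^{z'_j}, \dots, w_1^{z'_1}, t).
\]
Fix $A \subseteq \{0,1\}^h$. The paths are all $P(z,z')$ for which $z$ and $z'$ differ exactly in their last coordinate, and all $P(z,z)$ with $z \in A$.

Let $P,Q$ be paths with a common element $e = u_i^\ast$. Then $[P,e] \cup [e,Q]$ has the form $P(z,z')$. If $z \neq z'$, truncating both vectors at their first difference yields a path in this set. If $z = z'$, the two middle elements of $Q$ have the same superscript, so $Q = P(z',z')$ is this set. The case $e = w_i^\ast$ is symmetric and the case $e \in \{s,t\}$ is trivial. Thus we have an abstract network. For $z \in \{0,1\}^h$, the set $P(z,z)$ contains a path if and only if $z \in A$.\qed
\end{proof}

\section{Constructing an abstract transshipment over time}\label{sec:construction}

We assign a time $p(v)$ to every terminal $v$, to be read as a release date if $v$ is a source and as a deadline if $v$ is a sink. For $p \in \R^S$, define the weights $r_p(P) := p(t(P)) - p(s(P)) - \tau(P)$ and the polyhedron
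\[
D_p := \{y \in \R_+^E :~ y(P) \geq r_p(P) \text{ for all } P \in \paths\}.
\]
Writing $r_p(x) := \sum_P r_p(P)x(P)$, we obtain the pair of dual linear programs
\[
\Gamma(p) := \max \{r_p(x) :~ x \text{ static flow}\} = \min \{c \cdot y :~ y \in D_p\}.
\]
Neither program changes its value when restricted to minimal paths, and from now on static flows use minimal paths only. The function $\Gamma$ is convex, with $\Gamma(0) = \Gamma(T\one) = 0$ and $o(X) = \Gamma(T\chi_{S \setminus X})$. Let $\partial x(s) := x(s)$ for sources and $\partial x(t) := -x(t)$ for sinks. Then
\begin{equation}\label{eq:shift}
r_{p-z}(x) = r_p(x) + z \cdot \partial x \qquad \text{for all } z \in \R^S.
\end{equation}
We need two properties of $\Gamma$, which are proved in Section~\ref{sec:structure}. The symbols $\wedge$ and $\vee$ denote the componentwise minimum and maximum.

\begin{lemma}\label{lem:gamma}
On $\Z^S$, the function $\Gamma$ is integer-valued and computable in polynomial time, and $\Gamma(p) + \Gamma(p') \geq \Gamma(p \wedge p') + \Gamma(p \vee p')$.
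\end{lemma}

\begin{lemma}\label{lem:step}
Let $p \in \Z^S$, $Y \subseteq S$, and $b' \in \Z^Y$. Suppose that $b'(X) \leq \Gamma(p - \chi_X) - \Gamma(p)$ for all $X \subseteq Y$, with equality for $X = Y$. Then there is an integral static flow $x$ that is optimal for both $p$ and $p - \chi_Y$ and satisfies $\partial x(v) = b'(v)$ for all $v \in Y$. It can be computed in polynomial time.
\end{lemma}

The following object takes the place of the temporally repeated flow.

\begin{definition}
A \emph{sweep} for $b$ consists of vectors $T\one = p_0, p_1, \dots, p_N = 0$ and integral static flows $x_1,\dots,x_N$ such that
\begin{itemize}
\item $p_n = p_{n-1} - \chi_{Y_n}$ for a nonempty set $Y_n \subseteq S$,
\item $x_n$ is optimal for both $p_{n-1}$ and $p_n$, and
\item $\sum_{n : v \in Y_n} \partial x_n(v) = b(v)$ for every $v \in S$.
\end{itemize}
\end{definition}

We construct a sweep by bisection. A \emph{box} is a triple $(p,q,b')$ of vectors in $\Z^S$ with $p \geq q$. Its \emph{corner} $p_X$, for $X \subseteq S$, agrees with $q$ on $X$ and with $p$ elsewhere. The box is \emph{feasible} if
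\[
b'(X) \leq \Gamma(p_X) - \Gamma(p) \qquad \text{for all $X \subseteq S$, with equality for $X = S$.}
\]
Condition~(a) of Theorem~\ref{thm:main} says that $(T\one,0,b)$ is feasible. In a feasible box, $p(v) = q(v)$ implies $b'(v) = 0$, as the sets $\{v\}$ and $S \setminus \{v\}$ show.

\begin{lemma}\label{lem:bisect}
Let $(p,q,b')$ be a feasible box, let $p(v) - q(v) \geq 2$, and let $\eta := \lfloor (p(v)+q(v))/2 \rfloor$. In polynomial time one can find $p^\ast, b^\ast \in \Z^S$ with $p^\ast(v) = \eta$ such that $(p,p^\ast,b^\ast)$ and $(p^\ast,q,b'-b^\ast)$ are feasible boxes.
\end{lemma}
\begin{proof}
For $X \subseteq S \setminus \{v\}$, let $\hat p_X$ arise from $p_X$ by setting the entry of $v$ to $\eta$. Let
\[
\delta := \min_{X \subseteq S \setminus \{v\}} \Gamma(\hat p_X) - \Gamma(p) - b'(X).
\]
By Lemma~\ref{lem:gamma}, this is a submodular minimization problem, and we can compute a minimizer $Z$. Let $p^\ast := \hat p_Z$. Let $b^\ast$ agree with $b'$ on $Z$, be $\delta$ at $v$, and be zero elsewhere. Then $\Gamma(p^\ast) = \Gamma(p) + b'(Z) + \delta$. For a set $X \subseteq S$, the inequalities required of the two new boxes read as follows.
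\[
\begin{array}{l@{\quad}l@{\quad}l}
\text{first box,} & v \notin X: & b'(X \cap Z) \leq \Gamma(p_{X \cap Z}) - \Gamma(p),\\
\text{first box,} & v \in X: & b'(X \cap Z) + \delta \leq \Gamma(\hat p_{X \cap Z}) - \Gamma(p),\\
\text{second box,} & v \notin X: & b'(X \cup Z) + \delta \leq \Gamma(\hat p_{X \cup Z}) - \Gamma(p),\\
\text{second box,} & v \in X: & b'(X \cup Z) \leq \Gamma(p_{X \cup Z}) - \Gamma(p).
\end{array}
\]
The outer two hold because $(p,q,b')$ is feasible, and the inner two by the definition of $\delta$. For $X = S$, the second and the fourth are equalities.\qed
\end{proof}

Suppose that~(a) holds. Starting with $(T\one,0,b)$, we split each box at the first terminal $v$ with $p(v) - q(v) \geq 2$, until there is none. This defines a binary tree, the \emph{bisection tree}. We call $p^\ast$ the \emph{split point} of an inner node. Each leaf has the form $(p,p-\chi_Y,b')$ with $Y \neq \emptyset$, and Lemma~\ref{lem:step} provides a static flow for it. Listing the leaves from left to right, with $(p,p^\ast,b^\ast)$ as the left child, we obtain a sweep for $b$.

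\begin{observation}\label{obs:tree}
The bisection tree has depth at most $k \lceil \log_2 T \rceil$, and each of its root-leaf paths can be computed in polynomial time.
\end{observation}
\begin{proof}
A split replaces the width $w = p(v) - q(v)$ of one terminal by at most $\lceil w/2 \rceil$ and increases no other width. In every node, $b'(v)$ is the sum of $\partial x_n(v)$ over the leaves $n$ below it with $v \in Y_n$. These terms have a common sign, so $|b'(v)| \leq |b(v)|$ and all numbers stay small.\qed
\end{proof}

\begin{theorem}\label{thm:sweep}
If there is a sweep for $b$, then there is an integral abstract transshipment over time without waiting.
\end{theorem}

Theorem~\ref{thm:sweep} is proved in Section~\ref{sec:proof}. It gives the implication from~(a) to~(c) in Theorem~\ref{thm:main}. Clearly~(c) implies~(b), and Corollary~\ref{cor:necessary} below closes the circle.

\section{Waiting and the structure of abstract cuts over time}\label{sec:structure}

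Although we aim at a solution without waiting, we work with cuts that block all schedules. The reason is that schedules, unlike temporal paths, can be switched. The first lemma is a form of the order preservation shown in~\cite[Section~4]{kmp14}, and we include a short proof.

\begin{lemma}\label{lem:splice}
Let $P,Q$ be minimal paths and $e \in P \cap Q$. There is a minimal path $R$ from $s(P)$ to $t(Q)$ that consists of an initial part of $[P,e]$ followed by a final part of $(e,Q)$, both in their original order.
\end{lemma}
\begin{proof}
Let $A := [P,e]$, and choose a minimal path $R \subseteq A \cup (e,Q)$ with $|R \setminus A|$ as small as possible. If some $g \in R \setminus A$ preceded some $f \in R \cap A$ on $R$, a minimal path in $P \times_f R$ would be a better choice. So $R \cap A$ comes first on $R$.

For $f \in R \cap A$ we now have $R \times_f P \subseteq P$. As $P$ is minimal, equality holds, and so $(P,f) \subseteq (R,f)$. Hence $R \cap A$ is an initial part of $P$, in the order of $P$. Similarly, for $g \in R \setminus A$ we have $Q \times_g R = Q$ and thus $(g,Q) \subseteq (g,R)$. Finally, $s(P)$ and $t(Q)$ are the only terminals available to $R$.\qed
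\end{proof}

If $[P,e]$ and $[e,Q]$ carry entry times that satisfy~\eqref{eq:schedule} and agree at $e$, then $R$ inherits a schedule with the same starting and finishing time. We say that it is obtained by \emph{splicing}.

For $p \in \Z^S$, a schedule on $P$ is \emph{$p$-admissible} if it starts at time $p(s(P))$ or later and finishes before $p(t(P))$. A \emph{$p$-cut} is a finite set $C \subseteq E \times \Z$ that meets every $p$-admissible schedule on a minimal path. Let $y_C(e)$ be the number of times $\theta$ with $(e,\theta) \in C$. The next lemma combines the cut of~\cite{kmp14} with a shift, as in~\cite{matuschke22}.

\begin{lemma}\label{lem:round}
Let $q \in \R^S$ and $y \in D_q$. There are finite sets $C^\xi \subseteq E \times \Z$ for $\xi \in [0,1)$ such that $\int_0^1 y_{C^\xi}\,d\xi = y$ and $C^\xi$ meets every $\lceil q - \xi\one \rceil$-admissible schedule, whether its path is minimal or not.
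\end{lemma}
\begin{proof}
Let $\pi(e) := \min_{P \ni e} q(s(P)) + (\tau+y)((P,e))$, or $\pi(e) := 0$ if $e$ lies on no path, and let
\[
C^\xi := \{(e,\theta) \in E \times \Z :~ \pi(e) \leq \theta + \xi < \pi(e) + y(e)\}.
\]
These sets have the required average. Consider a $\lceil q - \xi\one \rceil$-admissible schedule on a path $P$ from $s$ to $t$. We have $\theta(s) + \xi \geq q(s) = \pi(s)$ and $\theta(t) + \xi + \tau(t) < q(t)$. Let $e$ be the last element of $P$ with $\theta(e) + \xi \geq \pi(e)$, and let $Q$ attain the minimum in $\pi(e)$. If $(e,\theta(e)) \notin C^\xi$, then
\begin{equation}\label{eq:late}
q(s(Q)) + (\tau+y)([Q,e]) = \pi(e) + y(e) + \tau(e) \leq \theta(e) + \xi + \tau(e).
\end{equation}
For $e = t$, this gives $y(Q) < r_q(Q)$, contradicting $y \in D_q$. Otherwise, $Q \times_e P$ begins with $s(Q)$ and has a first element $f$ outside $[Q,e]$. Then $f \in (e,P)$, and $\pi(f)$ is at most the left-hand side of~\eqref{eq:late}. So $\pi(f) \leq \theta(f) + \xi$, contradicting the choice of $e$.\qed
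\end{proof}

\begin{corollary}\label{cor:necessary}
If there is a transshipment with waiting, then $b(X) \leq o(X)$ for all $X \subseteq S$.
\end{corollary}
\begin{proof}
At least $b(X)$ units travel from $S^+ \cap X$ to $S^- \setminus X$, and their schedules are admissible for $q := T\chi_{S \setminus X}$. Apply Lemma~\ref{lem:round} to an optimal $y \in D_q$. As $\lceil q - \xi\one \rceil = q$, we get $b(X) \leq c \cdot y_{C^\xi}$ for all $\xi$. Now integrate.\qed
\end{proof}

\subsubsection{Canonical cuts}
Number the elements $e_1,\dots,e_m$. For $p \in \Z^S$, let $y_p$ be the point of $D_p$ that lexicographically minimizes $(c \cdot y, y(e_1),\dots,y(e_m))$. It is a vertex of $D_p$ with $c \cdot y_p = \Gamma(p)$. A minimal path $P$ is \emph{tight} for $p$ if $y_p(P) = r_p(P)$, and an element is \emph{tight} if it lies on a tight path. Every $e$ with $y_p(e) > 0$ is tight, since otherwise $y_p(e)$ could be decreased. For $e$ on a tight path $P$, define
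\[
\alpha_p(e) := p(s(P)) + (\tau + y_p)((P,e)), \qquad \beta_p(e) := \alpha_p(e) + y_p(e).
\]
Given a $p$-cut $C$, we call $(e,\theta)$ \emph{reachable} if there are a minimal path $Q \ni e$ and entry times on $[Q,e]$ that satisfy~\eqref{eq:schedule}, start at time $p(s(Q))$ or later, avoid $C$ on $(Q,e)$, and enter $e$ at time $\theta$. It is \emph{passable} if it is reachable and not in $C$.

\begin{lemma}\label{lem:canonical}
Let $p \in \Z^S$. Every $p$-cut $C$ satisfies $y_C \in D_p$, and there is exactly one $p$-cut $C_p$ with $y_{C_p} = y_p$. The values $\alpha_p(e)$ do not depend on the choice of the tight path, and
\[
C_p = \{(e,\theta) :~ e \text{ tight},~ \alpha_p(e) \leq \theta < \beta_p(e)\}.
\]
For tight $e$, the temporal element $(e,\theta)$ is reachable with respect to $C_p$ if and only if $\theta \geq \alpha_p(e)$, and passable if and only if $\theta \geq \beta_p(e)$.
\end{lemma}
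\begin{proof}
Let $C$ be a $p$-cut and $P$ a minimal path. Traverse $P$ \emph{greedily} from time $p(s(P))$ on, entering each element at the earliest possible time that avoids $C$. The delay at $e$ is at most $y_C(e)$. The resulting schedule cannot be admissible, so the total delay is at least $r_p(P)$. Hence $y_C \in D_p$.

Lemma~\ref{lem:round} now expresses the vertex $y_p$ as an average of points $y_{C^\xi} \in D_p$. Thus $y_C = y_p$ for some $p$-cut $C$. For any such cut and any tight path $P$, the greedy delay at each $e \in P$ must be exactly $y_p(e)$. This is possible only if the copies of $e$ in $C$ are those with times in $[\alpha_p(e),\beta_p(e))$, where $\alpha_p(e)$ is computed along $P$. As all elements with $y_p(e) > 0$ are tight, $C$ is unique.

The greedy traversal of $P$ also shows that $(e,\theta)$ is reachable for all $\theta \geq \alpha_p(e)$. Suppose it is reachable for some $\theta < \alpha_p(e)$. Then $(e,\theta) \notin C_p$, and continuing greedily along $P$ we finish before $\alpha_p(e) + (\tau+y_p)([e,P]) = p(t(P))$. Splicing yields an admissible schedule that avoids $C_p$, a contradiction. So $\alpha_p(e)$ is the first time at which $e$ is reachable, which does not depend on $P$.\qed
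\end{proof}

\begin{lemma}\label{lem:monotone}
The function $\Gamma$ is submodular on $\Z^S$. If $p \leq p'$ and $e$ is tight for both vectors, then
\[
\alpha_p(e) \leq \alpha_{p'}(e) \quad \text{and} \quad \beta_p(e) \leq \beta_{p'}(e).
\]
If in addition $p' \leq p + \one$, both differences are at most $1$.
\end{lemma}
\begin{proof}
Let $p,p' \in \Z^S$ be arbitrary, let $C := C_p$ and $C' := C_{p'}$, and let $U$ and $U'$ be the corresponding sets of passable temporal elements. Define
\[
C^\wedge := (C \cup C') \setminus (U \cup U'), \qquad C^\vee := (C \cap C') \cup (C \cap U') \cup (C' \cap U).
\]
Since $C \cap U = C' \cap U' = \emptyset$, we have
\begin{equation}\label{eq:uncross}
y_{C^\wedge} + y_{C^\vee} = y_p + y_{p'}.
\end{equation}

We claim that $C^\vee$ is a $(p \vee p')$-cut. A $(p \vee p')$-admissible schedule on a minimal path starts late enough for both $p$ and $p'$, and it finishes early enough for one of them. So it meets $C \cup C'$. Its first temporal element in this set lies, say, in $C$. It is reachable with respect to $C'$, so it lies in $C' \cup U'$ and hence in $C^\vee$.

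Next, we claim that $C^\wedge$ is a $(p \wedge p')$-cut. A $(p \wedge p')$-admissible schedule on a minimal path finishes early enough for both vectors. It starts late enough for one of them, so its first temporal element lies in $C \cup U \cup C' \cup U'$. If the schedule avoids $U \cup U'$, this element lies in $C^\wedge$. Otherwise, let $(e,\theta)$ be its last temporal element in $U \cup U'$, say in $U$. Splice a partial schedule showing that $(e,\theta)$ is passable with the rest of the given schedule. The result is $p$-admissible, so it meets $C$, necessarily after $(e,\theta)$. This temporal element lies in $C^\wedge$.

By Lemma~\ref{lem:canonical}, $y_{C^\wedge} \in D_{p \wedge p'}$ and $y_{C^\vee} \in D_{p \vee p'}$, so \eqref{eq:uncross} proves submodularity. Now let $p \leq p'$. The lexicographic order is compatible with addition, so \eqref{eq:uncross} forces $y_{C^\wedge} = y_p$. Hence $C^\wedge = C$ by uniqueness, and $C \cap U' = \emptyset$. If a partial schedule shows that $(e,\theta)$ is reachable with respect to $C'$, all its earlier temporal elements lie in $U'$ and therefore avoid $C$. So $(e,\theta)$ is reachable with respect to $C$, and likewise $U' \subseteq U$. The two inequalities follow from Lemma~\ref{lem:canonical}.

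For the last statement, apply these inequalities to $p' \leq p + \one$. We have $y_{p+\one} = y_p$, and thus $\alpha_{p+\one} = \alpha_p + 1$ and $\beta_{p+\one} = \beta_p + 1$.\qed
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:gamma}.}
The vector $y_p$ is integral by Lemma~\ref{lem:canonical}, and submodularity is part of Lemma~\ref{lem:monotone}. The constraints of $D_p$ can be separated by one shortest path computation with lengths $\tau + y$ for each pair of a source and a sink. Hence $\Gamma(p)$, $y_p$, and an optimal static flow can be computed in polynomial time.\qed

\paragraph{Proof of Lemma~\ref{lem:step}.}
For $z \in \R^Y$, extended by zeros, let $\varphi(z) := \Gamma(p-z) - b' \cdot z$. By~\eqref{eq:shift} and linear programming duality,
\begin{equation}\label{eq:lagrange}
\max \{r_p(x) :~ x \text{ static flow},~ \partial x = b' \text{ on } Y\} = \inf_{z \in \R^Y} \varphi(z).
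\end{equation}
Let $z \in [0,1]^Y$. Then $\lceil p - z - \xi\one \rceil = p - \chi_{X(\xi)}$, where $X(\xi) := \{v \in Y : z(v) + \xi \geq 1\}$. Applying Lemma~\ref{lem:round} to an optimal $y \in D_{p-z}$ and using Lemma~\ref{lem:canonical}, we get
\[
\Gamma(p-z) \geq \int_0^1 \Gamma(p - \chi_{X(\xi)})\,d\xi \geq \Gamma(p) + \int_0^1 b'(X(\xi))\,d\xi = \Gamma(p) + b' \cdot z.
\]
So $\varphi \geq \Gamma(p)$ on the unit cube, with equality at $0$ and at $\chi_Y$. By convexity, equality also holds at the center of the cube, which is therefore a global minimizer. Hence the value of~\eqref{eq:lagrange} is $\Gamma(p)$. Let $x$ attain it.

To make $x$ integral, choose a static flow $x'$ minimizing $\sum_P |P|\,x'(P)$ subject to $x'(v) = x(v)$ for $v \in S$ and $x'(e) \leq x(e)$ for $e \notin S$. Since $\tau \geq 0$, it also attains the maximum in~\eqref{eq:lagrange}. By duality there are lengths $L \in \R^E$, with $L(e) \geq 1$ for $e \notin S$, such that $L(P) \geq 0$ for all minimal paths and $L(P) = 0$ whenever $x'(P) > 0$.

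Let $P,Q$ be minimal paths of length zero with a common element $e$. The two concatenations of $[P,e]$ with $(e,Q)$ and of $[Q,e]$ with $(e,P)$ have total length zero. By Lemma~\ref{lem:splice}, each of them turns into a minimal path when some non-terminals are omitted. These have positive length, so nothing is omitted, and both concatenations are minimal paths of length zero.

Let $G$ be the digraph whose arcs are the pairs of consecutive elements on the paths used by $x'$. By the previous paragraph and induction, every walk in $G$ that begins at a source is an initial part of a minimal path of length zero. In particular, $G$ is acyclic and all its source-sink paths are minimal paths of the abstract network. Now $x'$ is an ordinary flow in $G$, with integral node capacities and integral prescribed loads on $Y$. A minimum cost flow computation and a path decomposition give an integral flow $x''$ under the same constraints with $r_p(x'') \geq r_p(x') = \Gamma(p)$. By~\eqref{eq:shift},
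\[
r_{p-\chi_Y}(x'') = \Gamma(p) + b'(Y) = \Gamma(p - \chi_Y).
\]
The duals of the programs defining $x$ and $x'$ are again separated by shortest path computations between pairs of terminals, so all of this takes polynomial time.\qed

\section{Proof of Theorem~\ref{thm:sweep}}\label{sec:proof}

Fix a sweep, and write $y_n$, $C_n$, $\alpha_n$, $\beta_n$ for the objects belonging to $p_n$. Note that $C_0 = C_N = \emptyset$. By complementary slackness, every path of $x_n$ is tight for $p_{n-1}$ and for $p_n$, and
\begin{equation}\label{eq:saturated}
x_n(e) = c(e) \qquad \text{if } y_{n-1}(e) > 0 \text{ or } y_n(e) > 0.
\end{equation}
We split $x_n$ into paths of value one, the \emph{strands} of \emph{step} $n$, and order them in a fixed way. If $e$ lies on a strand of step $n$, then by Lemma~\ref{lem:monotone} each of $\alpha(e)$ and $\beta(e)$ either stays the same or drops by one in this step. We say that the strand
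\begin{itemize}
\item \emph{arrives} at $(e,\alpha_n(e))$ if $\alpha_n(e) = \alpha_{n-1}(e) - 1$, and
\item \emph{departs} from $(e,\beta_n(e))$ if $\beta_n(e) = \beta_{n-1}(e) - 1$.
\end{itemize}
For $i \in \{n-1,n\}$ and consecutive elements $e,f$ on a strand from $s$ to $t$, tightness gives
\[
\alpha_i(s) = p_i(s), \qquad \alpha_i(f) = \beta_i(e) + \tau(e), \qquad \beta_i(t) + \tau(t) = p_i(t).
\]
So the strand departs from $(e,\theta)$ if and only if it arrives at $(f,\theta + \tau(e))$. It arrives at its source if and only if $s \in Y_n$, and it departs from its sink if and only if $t \in Y_n$. By the definition of a sweep, there are altogether $b(s)$ arrivals at each source $s$ and $-b(t)$ departures from each sink $t$.

\begin{lemma}\label{lem:handover}
Suppose that a strand arrives at $(e,\theta)$ in step $a$. Then there is a step $d \geq a$ such that the following holds.
\begin{enumerate}
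\item[(i)] There are $x_a(e) \leq c(e)$ arrivals at $(e,\theta)$, all of them in step $a$.
\item[(ii)] Exactly $x_a(e)$ strands depart from $(e,\theta)$ in step $d$. If $d = a$, they are the strands that arrive there.
\item[(iii)] For $n \geq a$, we have $(e,\theta) \in C_n$ if and only if $n < d$.
\item[(iv)] For $n \leq a$, we have $(e,\theta-1) \notin C_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
All strands of step $a$ through $e$ arrive at $(e,\theta)$. If there are arrivals at $e$ in two steps $n < n'$, then $\alpha_{n'}(e) < \alpha_{n'-1}(e) \leq \alpha_n(e)$ by Lemma~\ref{lem:monotone}, so they occur at different times. This proves~(i).

If $y_a(e) = 0$, then $\beta_a(e) = \theta$ and $\beta_{a-1}(e) \geq \alpha_{a-1}(e) = \theta + 1$, so (ii) holds with $d := a$. Otherwise, $(e,\theta) \in C_a$ and $x_a(e) = c(e) > 0$. Let $d > a$ be the first index with $(e,\theta) \notin C_d$. Then $y_{d-1}(e) > 0$, so $x_d(e) = c(e)$ by~\eqref{eq:saturated}, and $e$ is tight for $p_{d-1}$ and $p_d$. From $\alpha_d(e) \leq \alpha_{d-1}(e) \leq \theta$ and $(e,\theta) \notin C_d$ we get
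\[
\beta_d(e) \leq \theta < \beta_{d-1}(e) \leq \beta_d(e) + 1.
\]
Hence all $c(e)$ strands of step $d$ through $e$ depart from $(e,\theta)$, proving~(ii).

For $a \leq n < d$, statement~(iii) holds by the choice of $d$. For the remaining statements we may assume that $e$ is tight for $p_n$, as otherwise $C_n$ contains no copy of $e$. Lemma~\ref{lem:monotone} gives $\beta_n(e) \leq \beta_d(e) = \theta$ for $n \geq d$, and $\alpha_n(e) \geq \alpha_a(e) = \theta$ for $n \leq a$.\qed
\end{proof}

We call $a$ and $d$ the \emph{arrival step} and the \emph{departure step} of $(e,\theta)$. We match the $i$-th arrival at $(e,\theta)$ with the $i$-th departure in step $d$. If $d = a$, every strand is thus matched with itself.

Each arrival at a source starts a \emph{particle}. From an arrival, the particle moves to the matched departure. Unless this is a departure from a sink, it then moves to the arrival of the departing strand at its next element. In doing so, it either advances along a strand or changes to a later step, so it eventually departs from a sink. Every arrival and every departure has at most one predecessor, and arrivals at sources have none. Hence no two particles share an arrival or a departure. As $b(S) = 0$, exactly $-b(t)$ particles end at each sink $t$.

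The \emph{itinerary} $W$ of a particle is the sequence of temporal elements at which it arrives, called its \emph{visits}. It has the following properties.
\begin{itemize}
\item A visit $(e,\theta)$ other than the last is followed by a visit at time $\theta + \tau(e)$, whose arrival step is the departure step of $(e,\theta)$.
\item The first visit is $(s,p_a(s))$, where $a$ is its arrival step, and $p_a(s) \geq 0$.
\item The last visit $(t,\theta)$ satisfies $\theta + \tau(t) = p_d(t) < T$, where $d$ is its departure step. No visit other than these two is at a terminal.
\end{itemize}
By Lemma~\ref{lem:handover}(i), all itineraries together visit $(e,\theta)$ at most $c(e)$ times. An itinerary is pieced together from several strands, so it is not clear that it contains any path. The next lemma therefore completes the proof of Theorem~\ref{thm:sweep}: send one unit along the temporal path it provides for each particle.

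\begin{lemma}\label{lem:route}
Every itinerary $W$ has a subsequence that is a temporal path. It contains the first and the last visit, and all visits with positive transit time.
\end{lemma}
\begin{proof}
Call a visit a \emph{stop} if it is the last one or if its departure step is larger than its arrival step. The particle changes strands only at stops. We first show by induction along $W$:

\begin{claim}
For every stop $(f,\theta_f)$, there is a minimal path $R \ni f$ such that $[R,f]$ is a subsequence of $W$ ending with this visit.
\end{claim}

For the first stop, take the strand on which the particle starts. Now let $P$ be such a path for a stop $(e,\theta_e)$, and let $(f,\theta_f)$ be the next stop. Let $n$ be the departure step of $(e,\theta_e)$ and $Q$ the strand on which the particle departs. Give $[P,e]$ the times of its visits. Give $[e,Q]$ the times of a traversal without waiting that enters $e$ at time $\theta_e$. Up to $f$, this traversal coincides with $W$. Let $R$ be obtained by splicing. If $f$ is a sink, then $R$ ends with $(f,\theta_f)$ and we are done.

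Otherwise, $\theta_f = \alpha_n(f)$, and $y_n(f) > 0$ by Lemma~\ref{lem:handover}(iii). Since $Q$ is tight for $p_n$, every $g \in (f,Q)$ is entered no later than $\alpha_n(g) - y_n(f)$, and $R$ finishes no later than $p_n(t(Q)) - y_n(f)$. Moreover, $R$ starts at time $p_a(s) \geq p_n(s)$, where $a \leq n$ is the arrival step of the first visit. So $R$ is $p_n$-admissible and must meet $C_n$. The temporal elements after $f$ are too early to lie in $C_n$. The visits before $(f,\theta_f)$ have departure step at most $n$ and avoid $C_n$ by Lemma~\ref{lem:handover}(iii). Hence $R$ contains the visit $(f,\theta_f)$, which proves the claim.

For the last visit, the claim yields a schedule on a minimal path $R$ from $s$ to $t$ that is a subsequence of $W$. Suppose that it waits between two consecutive elements $f$ and $g$. Let $n$ be the departure step of the visit at $f$, and move all entry times on $[g,R]$ one unit earlier. The result is still a schedule. It starts at time $p_a(s) \geq p_n(s)$ and finishes at time $p_d(t) - 1 < p_n(t)$, where $d \geq n$ is the departure step of the last visit. Thus it is $p_n$-admissible. However, it avoids $C_n$ on $[R,f]$ by Lemma~\ref{lem:handover}(iii). It also avoids $C_n$ on $[g,R]$ by Lemma~\ref{lem:handover}(iv), because these visits have arrival step at least $n$. This is a contradiction. So $R$ does not wait, which means that every omitted visit has transit time zero.\qed
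\end{proof}

\section{Proof of Theorem~\ref{thm:algorithm}}\label{sec:algorithm}

By Theorem~\ref{thm:main} and Lemma~\ref{lem:gamma}, task~(i) amounts to minimizing the submodular function $o - b$. If the instance is feasible for some time horizon, we can send the units of an integral solution one after the other. Hence it is feasible for $T = (b(S^+)+1)(\tau(E)+1)$, and binary search solves task~(ii).

For task~(iii), we use the sweep given by the bisection tree and follow the particle started by the $j$-th arrival at $s$, where arrivals are ordered by step and then by strand. All subroutines are deterministic, so different calls refer to the same tree, the same strands, and the same matching.

\subsubsection{Finding the first strand}
The entry $b'(s)$ of a node is the number of arrivals at $s$ in the steps below it. We can therefore descend from the root to the leaf that contains the $j$-th arrival, in polynomial time by Observation~\ref{obs:tree}. At a leaf $n$, we compute $x_n$, $y_{n-1}$, and $y_n$, which give the values of $\alpha$ and $\beta$ on the paths of $x_n$. There are polynomially many such paths. We order the strands by path and represent each strand by its path and a number. We can then convert between a strand and its rank among the strands through any given element.

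\subsubsection{Finding the next strand}
Suppose that the particle arrives at $(e,\theta)$ in step $a$. If $y_a(e) = 0$, it stays on its strand. Otherwise, we find the departure step $d$ by another descent from the root. The split point of an inner node is a vector $p_n$ of the sweep, where $n$ is the last step in its left subtree. By Lemma~\ref{lem:handover}(iii),
\[
d \leq n \quad \Longleftrightarrow \quad p_n \leq p_a \ \text{ and } \ (e,\theta) \notin C_n.
\]
To test whether $(e,\theta) \in C_n$, we compute $y_n$. If $y_n(e) = 0$, the answer is no. Otherwise, since $c(e) > 0$, any optimal static flow for $p_n$ contains a tight path through $e$, which gives $\alpha_n(e)$ and $\beta_n(e)$. Having found the leaf $d$, we continue with the strand that has the same rank at $e$.

\subsubsection{Extracting the temporal path}
By Lemma~\ref{lem:route}, at most $m$ visits of an itinerary have positive transit time, so its visits occur at no more than $m+1$ different times. No temporal element is visited twice, because it has only one arrival step and all arrivals of a particle in one step lie on a single strand. Hence the itinerary has at most $m(m+1)$ visits and is computed in polynomial time. Finally, we carry out the splices in the proof of Lemma~\ref{lem:route}. By Lemma~\ref{lem:splice}, each splice has $O(m^2)$ candidates, and the oracle tells us whether a candidate is a minimal path with the right order. The last splice yields $P^{s,j}$.\qed

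\section{Conclusion}

The switching property supports not only the theorem of Ford and Fulkerson on flows over time but also that of Hoppe and Tardos, including the cut condition, integrality, the absence of waiting, and polynomial solvability. Residual networks play no role in the proof. They are replaced by a monotone family of cuts over time, which can be searched without being written down.

Our algorithm is only weakly polynomial and relies on the ellipsoid method, so on digraphs it does not compete with the specialized algorithms. We also leave open whether maximum abstract flows over time can be found efficiently when the capacities of inner elements change over time. In digraphs with storage this reduces to a transshipment problem by attaching terminals to the affected arcs, but that operation does not preserve the switching property.

\end{document}
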